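\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A zero-one law for the spectral asymptotics of the continuum random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the high frequency asymptotics of the spectrum of the continuum random tree determine nothing about the tree beyond its mass. Any two laws that are absolutely continuous with respect to that of the tree can be coupled so that the traces of the two resolvents agree to all orders, down to a distance from the spectrum only slightly larger than the mean eigenvalue spacing. Consequently, trees with essentially independent shapes can have heat traces that differ by $O(t^n)$ for every $n$ and wave traces that differ by a smooth function, and every measurable heat or wave invariant of the continuum random tree is almost surely constant.
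\end{abstract}

\section{Introduction}

The continuum random tree of Aldous, \cite{Aldous}, is one of the few canonical random fractals for which a good deal is known about the spectrum of the Laplacian. Using its random self-similarity, Croydon and Hambly proved in \cite{CH} that the number $N(\lambda)$ of eigenvalues below $\lambda$ almost surely satisfies $N(\lambda)\sim C_0\lambda^{2/3}$, with $C_0$ deterministic. When the tree is rescaled this constant is multiplied by the mass, which therefore plays the part of the volume in Weyl's law. For a smooth domain, the volume is the first in a long list of geometric quantities that can be recovered from spectral asymptotics, and one would like to know how the list continues for the tree. In this article we prove that it stops at the first entry.

To state the result, let $T$ be a compact real tree with a finite measure, and let $0=\lambda_0<\lambda_1\le\dots$ be the eigenvalues of its natural Dirichlet form (definitions are given in Section \ref{crtsec}). The resolvent, heat and wave traces of $T$ are
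\[L_T(z):=\sum_j\frac1{\lambda_j-z},\qquad H_T(t):=\sum_je^{-t\lambda_j},\qquad W_T(t):=\sum_j\cos(t\sqrt{\lambda_j}),\]
the last being a distribution on $\R$. We write $T\approx T'$ if, for every $\varepsilon>0$ and every $n$,
\begin{equation}\label{approx}
L_T(z)-L_{T'}(z)=O(|z|^{-n})\qquad\mbox{as }|z|\to\infty\mbox{ with }\dist(z,\R_+)\ge|z|^{1/3+\varepsilon}.
\end{equation}
The mean spacing of the eigenvalues of the continuum random tree near $\lambda$ has order $\lambda^{1/3}$. Thus (\ref{approx}) asks that two spectra agree to all orders at every resolution that is polynomially coarser than that of individual eigenvalues. Unless we say otherwise, the continuum random tree $\cT$ has unit mass.

\begin{thm}\label{main}
Let $\mathbf{Q}$ and $\mathbf{Q}'$ be probability measures that are absolutely continuous with respect to the law of the continuum random tree. Then there is a coupling of a tree $T$ with law $\mathbf{Q}$ and a tree $T'$ with law $\mathbf{Q}'$ such that $T\approx T'$ almost surely.
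\end{thm}

For example, $T$ may be conditioned to have very small diameter and $T'$ very large diameter. The next statement expresses the conclusion in terms of more familiar quantities.

\begin{cor}\label{shapes}
For every $\varepsilon>0$, two continuum random trees $\cT$ and $\cT'$ can be coupled so that they lie within Gromov--Hausdorff--Prokhorov distance $\varepsilon$ of two independent continuum random trees, and, almost surely:\\
(a) $H_\cT(t)-H_{\cT'}(t)=O(t^n)$ as $t\to0$, for every $n$;\\
(b) $W_\cT-W_{\cT'}\in C^\infty(\R)$;\\
(c) for every $\varphi\in C_c^\infty(\R)$, $\alpha\in(1/3,1)$ and $n$, as $\lambda\to\infty$,
\[\sum_j\varphi\left(\frac{\lambda_j-\lambda}{\lambda^\alpha}\right)-\sum_j\varphi\left(\frac{\lambda'_j-\lambda}{\lambda^\alpha}\right)=O(\lambda^{-n}).\]
\end{cor}

We also obtain the zero-one law of the title.

\begin{cor}\label{zeroone}
If $\Phi$ is a real Borel function on trees such that $\Phi(T)=\Phi(T')$ whenever $T\approx T'$, then $\Phi(\cT)$ is almost surely constant. This applies to every $\Phi$ that depends only on the heat trace modulo functions vanishing to all orders at $0$, and the wave trace modulo smooth functions.
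\end{cor}

In particular, these data do not determine the diameter, the mean distance, the first non-zero eigenvalue or any other non-degenerate random variable. This is not because the heat trace has a deterministic expansion, as the following result shows.

\begin{propn}\label{random}
If $\cT$ and $\cT'$ are independent continuum random trees, then almost surely $H_\cT(t)-H_{\cT'}(t)$ does not converge to $0$ as $t\to0$.
\end{propn}

Let us compare these results with earlier work. The main tools for the question of Kac, \cite{Kac}, on hearing the shape of a drum are the short time expansion of the heat trace and the singularities of the wave trace; see \cite{DH} for a survey. The first gives the volume, the size of the boundary and integrals of curvature. The second generically gives the lengths of closed geodesics, \cite{DG}, and within suitable classes of analytic domains it gives the whole shape, \cite{Zelditch}. There are specially designed pairs of domains, obtained by rearranging pieces, that have the same wave invariants without being isospectral, \cite{FK}. Theorem \ref{main} says that for the continuum random tree such ambiguity is typical, and that it extends to every macroscopic feature.

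For the tree itself, work after \cite{CH} has concerned the size of the remainder in the Weyl law. It was shown in \cite{CHstable} that $N(\lambda)-C_0\lambda^{2/3}$ has bounded mean and is $O(\lambda^{1/3+\varepsilon})$ in probability, and a central limit theorem on the scale $\lambda^{1/3}$ was proved in \cite{CCH}. Such estimates leave open whether geometric information can be extracted from the fluctuations, for instance by averaging over scales, or from terms of lower order. Kac's question has been raised for another random fractal, Liouville quantum gravity, by Berestycki and Wong, \cite{BW}, who conjecture that there the answer is positive. We do not settle the exact form of the question for the continuum random tree. Our coupled trees are not claimed to be isospectral, and our method does not reach the resolution of individual eigenvalues.

The proof starts from the operation of cutting the tree at finitely many points and regluing the pieces differently. By Dirichlet--Neumann bracketing, as used in \cite{CH}, this changes $N$ by a bounded amount. However, the change is present at every scale and is far larger than (\ref{approx}) allows. We show that it is nevertheless undetectable at high frequencies. Near $\lambda$, the data in (\ref{approx}) can be recorded with fewer than $\lambda^{2/3}$ bits, whereas there are about $\lambda^{2/3}$ places where a regluing would have the same effect, so little can be learnt about any one of them. The main step is a recursion that makes this true for all scales at once. Sharing entropy between exchangeable variables is an idea from the theory of random walks on groups, \cite{KV}, and from Han's inequality, \cite{Han}. The locality needed to produce exchangeability comes from an argument of Furstenberg, \cite{Furstenberg}, and the coupling from a theorem of Goldstein, \cite{Goldstein}.

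The article is organised as follows. Section \ref{crtsec} introduces the tree and its resolvent. In Section \ref{decompsec} we decompose the tree along a sampled subtree, and show that mass is the only quantity preserved by regluing. Section \ref{localsec} proves that the resolvent trace is almost additive, and Section \ref{entropysec} contains the entropy estimates. The results stated above are deduced in Section \ref{specsec}. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\section{Continuum random tree}\label{crtsec}

By a \emph{tree} we mean a compact real tree $(T,d)$ with a non-zero, finite, non-atomic Borel measure $\mu$ of full support. Its mass is $\sigma:=\mu(T)$. Trees are identified up to measure-preserving isometry, and form a standard Borel space for the separable Gromov--Hausdorff--Prokhorov metric, \cite{ADH}. A \emph{forest} $F$ is a finite disjoint union of trees, and $L_F$ is the sum of their resolvent traces.

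The natural Dirichlet form on $L^2(T,\mu)$ is $\cE(f,f)=\int|f'|^2d\ell$, where $\ell$ is length measure and the domain consists of the absolutely continuous functions of finite energy; see \cite{Kigami}, Theorem 5.4, and \cite{AEW}. It satisfies $|f(x)-f(y)|^2\le d(x,y)\cE(f,f)$ and has discrete spectrum, \cite{CHstable}, Section 2. Let $(\phi_j)$ be real orthonormal eigenfunctions, and set
\[G_T(x,y;z):=\sum_j\frac{\phi_j(x)\phi_j(y)}{\lambda_j-z}.\]
A function of mean zero satisfies $f(x)^2\le\cE(f,f)\diam T$. Applying this to $\sum_{j=1}^n\lambda_j^{-1}\phi_j(x)\phi_j$, and then integrating in $x$, gives
\begin{equation}\label{sums}
\sum_{j\ge1}\frac{\phi_j(x)^2}{\lambda_j}\le\diam T,\qquad\sum_{j\ge1}\frac1{\lambda_j}\le\sigma\diam T.
\end{equation}
Since $\lambda_j/|\lambda_j-z|\le\eta(z):=1+|z|/\dist(z,\R_+)$, it follows that
\begin{equation}\label{upper}
|G_T(x,y;z)|\le\frac1{\sigma|z|}+\eta(z)\diam T,\qquad\sum_j\frac1{|\lambda_j-z|}\le\frac1{|z|}+\eta(z)\sigma\diam T.
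\end{equation}
Keeping only the term $j=0$, we also have
\begin{equation}\label{lower}
\im G_T(x,x;z)\ge\frac{\im z}{\sigma|z|^2},\qquad\im z>0.
\end{equation}
The numbers $\lambda_j^{-1}$, $j\geq 1$, are the eigenvalues of the kernel $-d/2$ compressed to functions of mean zero, so they are Borel functions of $T$.

The effect of gluing is given by the following instance of Krein's resolvent formula.

\begin{lem}\label{glue}
Let $AB$ be the tree obtained by identifying a point $x$ of a tree $A$ with a point $y$ of a tree $B$. For $z\notin\R_+$ put $g(z):=G_A(x,x;z)+G_B(y,y;z)$. Then
\[L_{AB}=L_A+L_B-g'/g,\qquad G_{AB}(v,v)=G_B(v,v)-G_B(y,v)^2/g,\quad v\in B.\]
\end{lem}
\begin{proof}
The form on $AB$ is the restriction of the form on $A\sqcup B$ to functions with $f(x)=f(y)$. Let $\psi$ equal $G_A(\cdot,x)$ on $A$ and $-G_B(\cdot,y)$ on $B$. Then $\psi(x)-\psi(y)=g\neq 0$, and $\cE(\psi,f)-z\int\psi fd\mu=f(x)-f(y)$. Hence $G_{AB}(u,v)=G_{A\sqcup B}(u,v)-\psi(u)\psi(v)/g$. Both claims follow, as $\int\psi^2d\mu=g'$.
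\end{proof}

As in \cite{CH}, the continuum random tree $\cT$ is the quotient of $[0,1]$ by the pseudo-metric $\mathbf e_s+\mathbf e_t-2\min_{[s,t]}\mathbf e$, where $\mathbf e$ is the normalised Brownian excursion. It carries the image of Lebesgue measure and is rooted at the image of $0$. To \emph{rescale} a tree by $a$ is to multiply distances by $a$ and the measure by $a^2$, which divides the eigenvalues by $a^3$. Let $\bP_s$ be the law of $\cT$ rescaled to have mass $s$, and define
\[\bN:=\int_0^\infty\sqrt{\frac2{\pi s^3}}\,\bP_s\,ds,\qquad\bN_\theta:=e^{-\theta\sigma}\bN,\quad\theta\ge0.\]
Thus $\bN$ is the image of four times It\^o's measure on positive excursions. It satisfies $\bN(1-e^{-\theta\sigma})=\sqrt{8\theta}$, and gives measure $2/u$ to the trees of height greater than $u$.

\section{Decomposition along a sampled subtree}\label{decompsec}

A \emph{skeleton} $S$ is a real tree with finitely many edges, carrying no mass. Its \emph{$\theta$-dressing} is the random tree obtained by grafting $\tau_i$ by its root at $x_i$, where $(x_i,\tau_i)$ are the atoms of a Poisson process of intensity $\ell\otimes\bN_\theta$. The law of the $\theta$-dressing has density
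\begin{equation}\label{density}
\exp(\ell(S)\sqrt{8\theta}-\theta\sigma)
\end{equation}
with respect to that of the $0$-dressing. Rescaling turns a $0$-dressing into the $0$-dressing of the rescaled skeleton. The mass of a $0$-dressing has a one-sided $\frac12$-stable law, and for $\theta>0$ the mass of a $\theta$-dressing satisfies
\begin{equation}\label{moments}
\bE\sigma=\ell(S)\sqrt{2/\theta},\qquad\mathrm{Var}(\sigma)/(\bE\sigma)^2=1/(\ell(S)\sqrt{8\theta}).
\end{equation}

We rely on the following known decomposition. It is the case $\psi(u)=2u^2$ of \cite{DLG}, Theorem 3.2.1, and of the decomposition along a Poisson sample in the last section of \cite{DW}.

\begin{thm}\label{known}
Let $\theta>0$. Under $\bN$, place marks on the tree according to a Poisson process of intensity $\theta\mu$, and condition on there being at least one. The subtree spanned by the root and the marks is a binary skeleton whose endpoints are the root and the marks. Given its combinatorial shape, its edge lengths are independent and exponential with rate $\sqrt{8\theta}$. Given the skeleton, the whole tree is its $\theta$-dressing.
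\end{thm}

This allows us to refine one dressing into another.

\begin{lem}\label{refine}
Let $0\le\theta<\theta'$, and mark the $\theta$-dressing of a skeleton $S$ with intensity $(\theta'-\theta)\mu$. Let $S'$ be spanned by $S$ and the marks. The points at which $S'$ branches off $S$ form a Poisson process of rate at most $\sqrt{8\theta'}$. Given these points and the shapes of the new branches, the new edges have independent exponential lengths with rate $\sqrt{8\theta'}$. Given $S'$, the whole tree is its $\theta'$-dressing.
\end{lem}
\begin{proof}
The unmarked and the marked grafted trees form independent Poisson processes. The first has intensity $\ell\otimes\bN_{\theta'}$, and the second has rate $\sqrt{8\theta'}-\sqrt{8\theta}$ along $S$. Trees with exactly $p$ marks have intensity $(\theta'-\theta)^pe^{-\theta'\sigma}\mu^{\otimes p}\,\bN/p!$. This differs from the corresponding intensity in Theorem \ref{known}, with parameter $\theta'$, by a factor that depends only on $p$.
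\end{proof}

We can now define regluing. Cut a skeleton $S$ at $q$ points in the interiors of its edges, and call the two loose ends of the $s$th cut $s^-$ and $s^+$. Let $\pi$ be a permutation of $\{1,\dots,q\}$ such that joining each $s^-$ to $\pi(s)^+$ again produces a skeleton. Let $T^0$ be the $\theta$-dressing of $S$, and let $T^1$ be the result of performing this surgery on $T^0$. A function $f$ on trees is \emph{invariant under regluing} if $f(T^0)=f(T^1)$ almost surely, for all such choices and all $\theta>0$. The following is an analogue of the Hewitt--Savage law.

\begin{propn}\label{ergodic}
A bounded Borel function $f$ that is invariant under regluing agrees $\bN$-almost everywhere with a function of the mass.
\end{propn}
\begin{proof}
Under $\bN(d\tau)$, let $(x_i,t_i)$, $t_1<t_2<\dots$, be a Poisson process on $\tau\times\R_+$ of intensity $\mu\otimes dt$. We work under the probability measure obtained by conditioning on $t_1\le1$, for which the law of $\tau$ is equivalent to $\bN$. For $\theta\ge1$, let $p_\theta:=\#\{i:t_i\le\theta\}$, and let $\mathsf s_\theta$ be the labelled shape of the skeleton spanned by the root and $x_1,\dots,x_{p_\theta}$. Given $p_\theta$, the times are independent of the geometry, so Theorem \ref{known} describes the law of $\tau$ given $\mathsf s_\theta$.

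Cut every edge of this skeleton at an independent Beta$(\frac12,\frac12)$ fraction of its length. Given $\mathsf s_\theta$, the lengths of the half-edges are independent gamma variables with a common law. If $p_\theta=p$, then $\tau$ falls into one piece containing the root, $p$ pieces containing a mark and $p-1$ pieces with three legs. List the pieces in this order, and order the legs of each with the leg towards the root first, using a rule that depends only on the shape. The list $\mathcal P$ of dressed pieces is then conditionally independent of $\mathsf s_\theta$ given $p_\theta$. Each shape $\mathsf s$ with $p$ marks prescribes a way of assembling the list into a tree $\tau(\mathsf s,\mathcal P)$, and $\tau=\tau(\mathsf s_\theta,\mathcal P)$. Any two of these assemblies differ by a regluing. Conditioning on the lengths and using invariance, we see that $f(\tau(\mathsf s,\mathcal P))$ almost surely does not depend on $\mathsf s$. Therefore
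\[\bE(f\,|\,\mathsf s_\theta)=\bE(f\,|\,p_\theta)=\bE(\bE(f\,|\,\sigma)\,|\,p_\theta),\]
where the last step holds because $p_\theta$ and $\tau$ are conditionally independent given $\sigma$.

We claim that $\bE(f\,|\,\mathsf s_\theta)\to f$ in $L^2$ as $\theta\to\infty$. First, $p_\theta/\theta\to\sigma$. Next, put $a=\sqrt{8\theta}$, and let $n$ be the number of edges between $x_i$ and $x_j$ in $\mathsf s_\theta$, where $i,j\le p_\theta$. By Chebyshev's inequality,
\[\bP\left(|d(x_i,x_j)-n/a|>\varepsilon(1+n/a)\,\big|\,\mathsf s_\theta\right)\le\frac1{a\varepsilon^2}.\]
So $\sigma$ and each $d(x_i,x_j)$ are limits in probability of functions of $\mathsf s_\theta$. These variables determine $\tau$, since the $x_i$ are dense and their empirical measures converge to $\mu/\sigma$. Approximating $f$ in $L^2$ by bounded continuous functions of finitely many of them proves the claim. It follows that $\|f\|_2\le\|\bE(f\,|\,\sigma)\|_2$, and hence $f=\bE(f\,|\,\sigma)$.
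\end{proof}

\section{Locality of the resolvent trace}\label{localsec}

An \emph{$(r,\theta)$-block} is the $\theta$-dressing of the segment $[0,r]$, with ends $0$ and $r$. In this section we show that a block much longer than $|z|^{-1/3}$ decouples whatever is attached to its two ends, even when $z$ is close to the spectrum.

Let $B$ be an $(r,0)$-block. Write $\sigma_i$ for the mass of the tree $\tau_i$ grafted at $x_i$, and $g_i(z)$ for the diagonal value of $G_{\tau_i}$ at its root. By (\ref{sums}), if $4|z|\sigma_i\diam\tau_i\le1$, then
\[|z|\sigma_i/2\le|g_i(z)|^{-1}\le2|z|\sigma_i.\]
For bounded $z$ this covers all but finitely many $i$. Hence $V_z:=\sum_ig_i(z)^{-1}\delta_{x_i}$ is a finite complex measure that depends analytically on $z$ away from the zeros of the $g_i$. These zeros form a locally finite subset of $\R_+$, which by scaling almost surely avoids any given $\lambda>0$. Let $M_x(z)$ be the transfer matrix of the equation $u''=uV_z$, taking $(u(0),u'(0))$ to $(u(x),u'(x+))$. It has determinant one, and is real for real $z$. The next proof follows Furstenberg's use of the unitary action on $L^2(\R^2)$, \cite{Furstenberg}. We write $\|M\|$ for the Hilbert--Schmidt norm.

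\begin{lem}\label{furst}
For all $r>0$, $\bE\,(2+\|M_r(1)\|^2)^{-1/2}\le Ce^{-cr}$.
\end{lem}
\begin{proof}
Write $M_x=M_x(1)$. The operators $P_xf:=\bE(f\circ M_x^{-1})$ form a semigroup of contractions of $L^2(\R^2)$. For $f(v)=e^{-|v|^2/2}$ we have $\langle P_rf,f\rangle=2\pi\bE(2+\|M_r\|^2)^{-1/2}$, so it is enough to show that $P_1$ has norm less than one.

Otherwise there are unit vectors $f_n$ with $\|P_1f_n\|_2\to1$, and thus $\|P_xf_n\|_2\to1$ for each $x\le1$. If $M'$ comes from an independent block, then
\[\bE\|f_n\circ M_x^{-1}-f_n\circ(M'_x)^{-1}\|_2^2=2-2\|P_xf_n\|_2^2\to0.\]
Let $\nu$ be a weak limit point of the images of $|f_n(v)|^2dv$ on the projective line. Then $M_x\nu=M_x'\nu$ almost surely for each $x$, and so, by right continuity, for all $x<1$ simultaneously.

Let $x\in(0,1)$ be an atom of $V_1$ with weight $w\ne0$. Almost surely $M'$ is continuous at every such $x$, so $M_{x-}\nu$ is invariant under $\left(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right)$. The only probability measure with this property is the point mass in the direction $(0,1)$. Thus $\nu$ is a point mass, and a non-zero solution started in its direction vanishes at all these atoms. The atoms are dense, so this is impossible.
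\end{proof}

For $z\notin\R_+$, let $\kappa:=\sqrt{-z}$, with positive real part, and let $G=(G_{ij})$ be the $2\times2$ matrix of values of $G_B$ at the two ends. Define the transmission coefficient
\begin{equation}\label{beta}
\beta(z):=\frac{\kappa G_{12}}{\det(I+\kappa G)}.
\end{equation}

\begin{lem}\label{trans}
For $z\notin\R_+$ with $|z|\ge1$, we have $\bE|\beta(z)|^2\le Cr^{-1/2}e^{-cr|z|^{1/3}}$.
\end{lem}
\begin{proof}
Each $\kappa/(\lambda_j+\kappa^2)$ has positive real part, so $\kappa G$ has non-negative Hermitian part and $(I+\kappa G)^{-1}$ is a contraction. As $-\beta$ is one of its entries, $\beta$ is analytic and bounded by one in the half-plane $\mathrm{Re}\,\kappa>0$.

On $\tau_i$, the function $u=G_B(\cdot,r)$ is $u(x_i)/g_i$ times the Green function of $\tau_i$ with pole at the root. Therefore, on $[0,r]$, it solves $u''=uV_z$ with $u'(0)=0$ and $u'(r)=1$. Similarly, $G_B(\cdot,0)$ solves this equation with $u'(0)=-1$ and $u'(r)=0$. With $M=M_r(z)$, we obtain
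\[G=\frac1{M_{21}}\begin{pmatrix}M_{22}&1\\1&M_{11}\end{pmatrix},\qquad\beta^{-1}=M_{11}+M_{22}+\kappa M_{12}+\kappa^{-1}M_{21}.\]
In particular, the boundary values at $\kappa=\pm i\sqrt\lambda$ satisfy
\[|\beta(\lambda)|^{-2}=2+M_{11}^2+M_{22}^2+\lambda M_{12}^2+\lambda^{-1}M_{21}^2.\]
Rescaling by $a=\lambda^{1/3}$ shows that $M_r(\lambda)$ has the law of $DM_{ar}(1)D^{-1}$, where $D=\mathrm{diag}(1,a)$. So for $\lambda\ge1$, Lemma \ref{furst} gives
\[\bE|\beta(\lambda)|\le\lambda^{1/6}\bE(2+\|M_{ar}(1)\|^2)^{-1/2}\le Cr^{-1/2}e^{-cr\lambda^{1/3}}.\]

Let $\omega$ be harmonic measure in the half-plane seen from $\kappa$. By reflection in the circle of radius $|\kappa|$, the set $K=\{iy:|y|\ge|\kappa|\}$ has $\omega(K)=1/2$. Since $|\beta|\le1$, we have $\ln|\beta(z)|\le\int_K\ln|\beta|\,d\omega$, and Jensen's inequality yields $|\beta(z)|^2\le2\int_K|\beta|\,d\omega$. Taking expectations completes the proof.
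\end{proof}

In the next result, $ABA'$ denotes the block $B$ with a tree $A$ glued to one end and a tree $A'$ to the other. It is important that the bound does not depend on $A$ and $A'$.

\begin{propn}\label{local}
Let $B$ be an $(r,\theta)$-block with $r\le1$ and $\theta r^2\le1$. There is a function $\Xi$ of $B$, with $\bE\,\Xi^{1/48}\le Cr^{-C}$, such that, for all trees $A,A'$ and all $z$ with $\im z\ge3$,
\[1\wedge\left|L_{ABA'}(z)-L_{AB}(z)-L_{BA'}(z)+L_B(z)\right|\le\Xi\,e^{-cr|z|^{1/3}}.\]
\end{propn}
\begin{proof}
The density (\ref{density}) is at most $e^{\sqrt8}$, so we may take $\theta=0$. Let $g_A$ and $g_{A'}$ be the diagonal Green functions of $A$ and $A'$ at their gluing points. By Lemma \ref{glue},
\[L_{ABA'}-L_{AB}-L_{BA'}+L_B=\frac{\chi'}{1-\chi},\qquad\chi:=\frac{G_{12}^2}{(G_{11}+g_A)(G_{22}+g_{A'})}.\]
Put $\Theta:=1+\sigma+\sigma^{-1}+\diam B$, where $\sigma$ is the mass of $B$. When $r=1$ we have $\bP(\Theta>u)\le Cu^{-1/2}$, so by scaling $\bE\Theta^{1/4}\le Cr^{-1/2}$. For $\im z\ge1$, both $g_A$ and $g_{A'}$ have positive imaginary part. Hence (\ref{lower}), followed by (\ref{beta}) and (\ref{upper}), gives
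\[|\chi|\le\sigma^2|z|^4|G_{12}|^2\le C|z|^9\Theta^6|\beta|^2.\]

By Lemma \ref{trans}, if $c_1>0$ is small enough, then the area integral
\[X:=\int_{\im w\ge1}|\beta(w)|^2e^{c_1r|w|^{1/3}}d^2w\]
has mean at most $Cr^{-7}$. The mean value inequality gives $|\beta(z)|^2\le CXe^{-c_1r|z|^{1/3}}$ for $\im z\ge2$. Using Cauchy's estimate, we conclude that, for $\im z\ge3$,
\[|\chi|+|\chi'|\le\tfrac12\Xi e^{-c_1r|z|^{1/3}/2},\qquad\Xi:=Cr^{-27}X\Theta^6.\]
If the right-hand side is at most $1/2$, then $|\chi'/(1-\chi)|\le2|\chi'|$, and otherwise there is nothing to prove. The moment bound for $\Xi$ follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Entropy estimates}\label{entropysec}

We begin by recording the information in (\ref{approx}) as a sequence of finite-dimensional observations. Our scales are
\[\theta_k:=e^{k^3},\quad r_k:=e^{-k}\theta_k^{-1/2},\quad\Lambda_k:=(e^k/r_k)^3,\quad m_k:=\lceil e^{-k^2}\theta_k\rceil,\quad\delta_k:=e^{-k^4},\]
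and $k$ is always taken to be large. The length $r_k$ is short compared with the edges of a skeleton sampled at rate $\theta_k$, and long compared with $\Lambda_k^{-1/3}$.

Let $h(x):=x^{1/3}\exp((\ln x)^{3/4})$ for $x\ge1$, and $h_k:=h(\Lambda_k)$. For integers $0\le a\le8\Lambda_{k+1}/h_k$, let $z_{k,a}$ be the point $x+ih(x)$ with $x=\Lambda_k+ah_k/8$. The discs of radius $h_k/4$ about these points cover the graph of $h$ over $[\Lambda_k,\Lambda_{k+1}]$. The closed discs of radius $h_k/2$ lie in
\[R_k:=\{z:\ \im z\ge3,\ \Lambda_k/2\le|z|\le3\Lambda_{k+1}\}.\]
For a function $L$ analytic in the upper half-plane, let $c_k[L]\in\R^{d_k}$ list the real and imaginary parts of $(h_k/2)^nL^{(n)}(z_{k,a})/n!$, for all $a$ and $0\le n\le k^4$. By Cauchy's estimate, $\|c_k[L]\|_\infty\le\sup_{R_k}|L|$. Since $\ln\Lambda_k=\frac32k^3+6k$, the dimension satisfies
\begin{equation}\label{dim}
d_k\le\exp(k^3-k^{9/4}+Ck^2)\le e^{-2k}m_k.
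\end{equation}

\begin{lem}\label{enough}
If $\|c_k[L_T]-c_k[L_{T'}]\|_\infty\le\delta_k$ for all large $k$, then $T\approx T'$.
\end{lem}
\begin{proof}
Let $D=L_T-L_{T'}$, and let $\Omega$ be the complement of $\{x+iy:x\ge-1,\,|y|\le h(x\vee1)\}$. By (\ref{upper}), $|D(z)|\le C|z|$ whenever $\dist(z,\R_+)\ge1$, and in particular on $\overline\Omega$ and on $R_k$. Taylor's formula then gives $|D|\le3\delta_k+C\Lambda_{k+1}2^{-k^4}$ on the discs of radius $h_k/4$. As $\ln\Lambda_{k+1}=O(k^3)$ and $D(\bar z)=\overline{D(z)}$, the function $z^nD(z)$ is bounded on $\partial\Omega$ for every $n$. Apply the maximum principle to $z^nD(z)\exp(-\varepsilon(-z)^{1/4})$ and let $\varepsilon\to0$ to see that it is bounded on $\Omega$. Each region in (\ref{approx}) lies in $\Omega$ apart from a bounded set.
\end{proof}

For a forest $F$, our observations are
\[Y_k(F):=c_k[L_F]+\delta_kU_k,\qquad Y_{k,K}(F):=(Y_k(F),\dots,Y_K(F)),\]
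where $U_k$ is uniform on $[0,1]^{d_k}$, and the $U_k$ are independent of each other and of everything else. We write $\sH$ for entropy and $\sI$ for mutual information, both in bits; see \cite{CT} for their basic properties.

Fix $q$ and a permutation $\pi$ of $\{1,\dots,q\}$. In the rest of this section, constants and the meaning of `large $k$' may depend on $q$, but not on $K\ge k$. A \emph{switch} of level $k$ consists of independent $(r_k,\theta_k)$-blocks $B_s^1,B_s^2,B_s^3,B_s^4$, $1\le s\le q$, and an independent fair bit $b\in\{0,1\}$. It represents the forest whose $q$ components are the concatenations
\[B_s^1B_s^2B_{\pi^b(s)}^3B_{\pi^b(s)}^4,\qquad1\le s\le q.\]
We call $B_s^1$ and $B_s^4$ the \emph{outer blocks}; each has one free end. Let $F_k$ be the union of $m_k$ independent switches of level $k$, let $b=(b_1,\dots,b_{m_k})$ be their bits, and let $O_k$ be the indexed family of their outer blocks. The quantity to be estimated is the information per bit,
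\[\iota_{k,K}:=\frac1{m_k}\,\sI(b\,;Y_{k,K}(F_k)\,|\,O_k).\]
Our first lemma shows that it controls switches in any surroundings.

\begin{lem}\label{network}
Let $F$ be obtained by gluing some of the free ends of $F_k$, in a fixed way, to points of a fixed forest, and suppose that $F$ is almost surely a forest. Then, for large $k$ and $J\subseteq\{1,\dots,m_k\}$,
\[\sI((b_i)_{i\in J}\,;Y_{k,K}(F)\,|\,O_k)\le|J|(\iota_{k,K}+e^{-k}).\]
How large $k$ must be does not depend on the fixed forest.
\end{lem}
\begin{proof}
First let $Y=Y_{k,K}(F_k)$, which is unchanged when the switches are permuted. Then
\[\sH(b_{i+1}|b_1,\dots,b_i,Y,O_k)\le\sH(b_{i+1}|b_2,\dots,b_i,Y,O_k)=\sH(b_i|b_1,\dots,b_{i-1},Y,O_k).\]
So the terms in the chain rule for $\sI(b;Y|O_k)$ are non-decreasing, and by symmetry
\begin{equation}\label{han}
\sI((b_i)_{i\in J};Y_{k,K}(F_k)\,|\,O_k)\le|J|\,\iota_{k,K}.
\end{equation}

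Now consider in turn each outer block $B$ whose free end has been glued. Its component has the form $ABA'$, and we replace this by $AB\sqcup BA'$. At the end we are left with the disjoint union of $F_k$ and a forest determined by $O_k$. Thus
\[L_F=L_{F_k}+\Psi+\mathrm{Err},\]
where $\Psi$ is determined by $O_k$, and $\mathrm{Err}$ is a sum of at most $2qm_k$ terms of the kind bounded in Proposition \ref{local}. By Markov's inequality, outside an event of probability $Cm_kr_k^{-C}e^{-k^4/48}$, all the outer blocks have $\Xi\le e^{k^4}$. For $j\ge k$ and $z\in R_j$ we have $r_k|z|^{1/3}\ge e^j/2$, so outside that event
\[\|c_j[\mathrm{Err}]\|_\infty\le2qm_ke^{k^4}\exp(-ce^j),\qquad j\ge k.\]

Shifting $\delta_jU_j$ by $v$ changes its law by at most $d_j\|v\|_\infty/\delta_j$ in total variation. Summing over $j\ge k$, we can therefore couple the noises so that $Y_{k,K}(F)$ agrees with
\[\tilde Y:=(Y_j(F_k)+c_j[\Psi])_{k\le j\le K}\]
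except on an event $E$ of probability at most $e^{-2k}$. By the chain rule,
\[\sI((b_i)_{i\in J};Y_{k,K}(F)\,|\,O_k)\le\sI((b_i)_{i\in J};\tilde Y\,|\,O_k)+\sH(\mathbf 1_E)+|J|\bP(E).\]
The first term on the right is the left-hand side of (\ref{han}). For large $k$ and non-empty $J$, the other two sum to at most $|J|e^{-k}$.
\end{proof}

The next lemma is the main step. It places a small number of regluings among $m_k$ switches, most of which are created by relabelling blocks that are already present.

\begin{lem}\label{hide}
Let $1\le m\le m_k$, $r>2r_k$ and $\theta\le\theta_k/2$. Take independent fair bits $b_i$ and independent $(r,\theta)$-blocks $A_{is}^-,A_{is}^+$, for $i\le m$ and $s\le q$, and let $\Sigma$ be the total mass of the blocks. Join the right end of $A^-_{is}$ to the left end of $A^+_{i\pi^{b_i}(s)}$, and glue the remaining ends in a fixed way to a fixed forest. If the result $F$ is almost surely a forest, then, for large $k$,
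\[\frac1m\,\sI(b_1,\dots,b_m;Y_{k,K}(F))\le\iota_{k,K}+Ce^{-k}+\bP(\Sigma<16qm_k/\theta_k).\]
\end{lem}
\begin{proof}
Mark the blocks with intensity $(\theta_k-\theta)\mu$, and let $\mathcal S$ be the family of skeletons given by Lemma \ref{refine}. It is independent of the bits. Call $i$ \emph{good} if, for every $s$, no new branch leaves the last $2r_k$ of the segment of $A_{is}^-$ or the first $2r_k$ of the segment of $A_{is}^+$. A given index fails to be good with probability at most $4qr_k\sqrt{8\theta_k}\le Ce^{-k}$.

Let $E$ be the event that at least $qm_k$ of the edges ending at marks are longer than $4r_k$. If $\Sigma\ge16qm_k/\theta_k$, the number of marks is conditionally Poisson with mean at least $8qm_k$, so it is at least $2qm_k$ except with probability $C/m_k$. Given the shapes, each new edge has length at most $4r_k$ with probability at most $Ce^{-k}$. By Markov's inequality, at least half of the edges ending at marks are longer than this, except with probability $Ce^{-k}$. Let $J$ be the set of good indices on $E$, and let $J=\emptyset$ otherwise. We have shown that
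\begin{equation}\label{lost}
m-\bE|J|\le m\left(Ce^{-k}+\bP(\Sigma<16qm_k/\theta_k)\right).
\end{equation}

On $E$ we now identify $m_k$ switches of level $k$ in $F$. Recall that, given $\mathcal S$, the blocks $A^\pm_{is}$ are the $\theta_k$-dressings of their skeletons. For $i\in J$, let $B_s^1B_s^2$ be the dressing of the last $2r_k$ of the segment of $A_{is}^-$, and $B_s^3B_s^4$ that of the first $2r_k$ of the segment of $A_{is}^+$. With the bit $b_i$, these form a switch.

For the other $m_k-|J|$ switches, use a fixed rule depending on $\mathcal S$ to select disjoint groups of $q$ long edges ending at marks. On the $s$th edge of a group, the dressing of the last $4r_k$ is a concatenation $D_s^1D_s^2D_s^3D_s^4$ of $(r_k,\theta_k)$-blocks, with nothing attached to its far end. Take a new independent fair bit $b'$, and set
\[(B_s^1,B_s^2):=(D_s^1,D_s^2),\qquad(B^3_{\pi^{b'}(s)},B^4_{\pi^{b'}(s)}):=(D_s^3,D_s^4).\]
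The $D$ blocks are independent and identically distributed. Hence so are the $B$ blocks, and they are independent of $b'$. This gives a switch, and $F$ has not been altered.

Let $Z$ consist of $\mathcal S$, the dressing outside the selected segments, and the bits $b_i$ with $i\le m$ and $i\notin J$. Let $O$ be the family of outer blocks, taken to be empty off $E$. Conditionally on $Z$, on the event $E$, the $m_k$ switches are independent switches of level $k$, and $F$ is formed from them as in Lemma \ref{network}. Also $\sH(b_1,\dots,b_m|Z,O)=\bE|J|$. Therefore
\begin{align*}
\sI(b_1,\dots,b_m;Y_{k,K}(F))&\le\sI(b_1,\dots,b_m;Z,O)+\sI((b_i)_{i\in J};Y_{k,K}(F)\,|\,Z,O)\\
&\le m-\bE|J|+m(\iota_{k,K}+e^{-k}),
\end{align*}
and (\ref{lost}) completes the proof.
\end{proof}

Applying this lemma to $F_k$ itself gives a recursion across scales.

\begin{propn}\label{iota}
For large $k$ and all $K\ge k$, we have $\iota_{k,K}\le Ce^{-k}$.
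\end{propn}
\begin{proof}
Omitting $F_k$ from the notation for the observations, the chain rule gives
\begin{equation}\label{chain}
m_k\iota_{k,K}=\sI(b;Y_k\,|\,Y_{k+1,K},O_k)+\sI(b;Y_{k+1,K}\,|\,O_k),
\end{equation}
where the last term is absent if $k=K$. Since $U_k$ is independent of everything else, the first term is at most $\sI(c_k[L_{F_k}];Y_k)$.

By thinning, each component of $F_k$ can be realised inside a $(1,1)$-block. The mass and diameter of that block have finite second moments, because the squared mass and squared height are $\bN_1$-integrable. So (\ref{upper}) shows that each coordinate of $Y_k$ has mean absolute value at most $Cm_k\Lambda_{k+1}\le e^{Ck^3}$. A real random variable $\xi$ has differential entropy at most $\log_2(2e\bE|\xi|)$. Hence, by (\ref{dim}),
\[\sI(c_k[L_{F_k}];Y_k)\le d_k\log_2(e^{Ck^3}/\delta_k)\le Ck^4d_k\le e^{-k}m_k.\]

For the last term of (\ref{chain}), condition on $O_k$ and apply Lemma \ref{hide} at level $k+1$, with $m=m_k$, $r=r_k$ and $\theta=\theta_k$, to the blocks $B^2_s$ and $B^3_s$ of $F_k$. Their segments have total length $2qm_kr_k$. By (\ref{moments}), $\bE\Sigma\ge2qe^{-k^2-k}$ and $\mathrm{Var}(\Sigma)/(\bE\Sigma)^2\le e^k/m_k\le e^{-k}$. On the other hand,
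\[16qm_{k+1}/\theta_{k+1}\le32qe^{-(k+1)^2}\le\tfrac12\bE\Sigma\]
for large $k$. By Chebyshev's inequality, the probability in Lemma \ref{hide} is at most $4e^{-k}$. We conclude that $\iota_{k,K}\le\iota_{k+1,K}+Ce^{-k}$ for $k<K$, and $\iota_{K,K}\le e^{-K}$. Summing these inequalities proves the result.
\end{proof}

\section{Spectral asymptotics}\label{specsec}

Fix a large $k_0$, and write $Y(T):=(Y_k(T))_{k\ge k_0}$. This sequence does not depend on $q$ or $\pi$. Combining Sections \ref{decompsec} and \ref{entropysec}, we find that its tail depends only on the mass.

\begin{propn}\label{tail}
Let $\mathcal A$ be a tail event in $\prod_{k\ge k_0}\R^{d_k}$. Then $f(T):=\bP(Y(T)\in\mathcal A)$, where the probability is over the noise, agrees $\bN$-almost everywhere with a function of the mass.
\end{propn}
\begin{proof}
By Proposition \ref{ergodic}, it suffices to show that $f$ is invariant under regluing. Let $T^0$ and $T^1$ be as in that definition, and let $b$ be an independent fair bit. For small $r>0$, let $Z_r$ be the dressing of the part of the skeleton at distance more than $r$ from the cuts. Conditionally on $Z_r$, the tree $T^b$ is of the form considered in Lemma \ref{hide}, with $m=1$, for all large $k$. That lemma and Proposition \ref{iota} give
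\[\sI(b;Y_{k,K}(T^b)\,|\,Z_r)\le Ce^{-k}+\bP(\Sigma<16qm_k/\theta_k),\]
where $\Sigma>0$ does not depend on $k$. By martingale convergence, the same bound holds for $K=\infty$. Since $\mathcal A$ is a tail event and $m_k/\theta_k\to0$, it follows that $b$ and $\{Y(T^b)\in\mathcal A\}$ are conditionally independent given $Z_r$. In other words,
\[\bE(f(T^0)-f(T^1)\,|\,Z_r)=0.\]
As $r\downarrow0$, the variables $Z_r$ generate the whole dressing, and so $f(T^0)=f(T^1)$ almost surely.
\end{proof}

Next we pass from resolvents to the other traces.

\begin{lem}\label{traces}
If $T\approx T'$, then $T$ and $T'$ satisfy (a), (b) and (c) of Corollary \ref{shapes}.
\end{lem}
\begin{proof}
Let $D=L_T-L_{T'}$, and let $\mathcal C$ be the parabola $\{(s+i)^2:s\in\R\}$, oriented clockwise around $\R_+$. By (\ref{approx}), $D$ decays faster than any power on and outside $\mathcal C$. By (\ref{upper}), we may integrate term by term to obtain, for $u>0$ and $t\in\R$,
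\[\sum_je^{-u\lambda_j}\cos(t\sqrt{\lambda_j})-\sum_je^{-u\lambda'_j}\cos(t\sqrt{\lambda'_j})=\frac1{2\pi i}\int_{\mathcal C}e^{-uz}\cos(t\sqrt z)D(z)\,dz.\]
Since $|\im\sqrt z|=1$ on $\mathcal C$, the right-hand side extends to a smooth function of $(u,t)\in[0,\infty)\times\R$. Letting $u\to0$ gives (b). At $t=0$, its derivatives in $u$ at $0$ are multiples of $\int_{\mathcal C}z^nD(z)dz$. These vanish, as we see by closing the contour outside the parabola, and (a) follows.

For (c), take a compactly supported almost analytic extension $\tilde\varphi$ of $\varphi$, so that $\bar\partial\tilde\varphi(w)=O(|\im w|^n)$ for every $n$. By the Cauchy--Pompeiu formula, the difference in (c) is
\[\frac{\lambda^\alpha}\pi\int\bar\partial\tilde\varphi(w)D(\lambda+\lambda^\alpha w)\,d^2w.\]
Fix $0<\varepsilon<\alpha-1/3$. The region $|\im w|\ge\lambda^{-\varepsilon}$ contributes $O(\lambda^{-n})$ for every $n$, by (\ref{approx}). So does its complement, because $|D|\le C\lambda/|\im w|$ there by (\ref{upper}).
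\end{proof}

For the main theorem we use the following result of Goldstein, \cite{Goldstein}. If two laws on a countable product of Polish spaces agree on the tail $\sigma$-algebra, then they have a coupling under which the two sequences almost surely agree from some index onwards.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau$ be a sample from $\mathbf Q$, rescaled so that its mass is an independent standard exponential variable, and define $\tau'$ similarly from $\mathbf Q'$. Both laws are absolutely continuous with respect to $\bN$, and the masses have the same distribution. By Proposition \ref{tail}, the laws of $Y(\tau)$ and $Y(\tau')$ agree on the tail $\sigma$-algebra. Couple these sequences by Goldstein's theorem, and extend the coupling to the trees using regular conditional distributions. Almost surely $\|c_k[L_\tau]-c_k[L_{\tau'}]\|_\infty\le\delta_k$ for all large $k$, so $\tau\approx\tau'$ by Lemma \ref{enough}.

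By \cite{CH}, Corollary 3, and scaling, $t^{2/3}H_\tau(t)\to C_0\Gamma(5/3)\sigma$ as $t\to0$ for $\bN$-almost every tree. Lemma \ref{traces} therefore shows that $\tau$ and $\tau'$ have the same mass. The relation $\approx$ is preserved when both trees are rescaled by the same factor, and rescaling them to unit mass gives the required coupling.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{shapes} and \ref{zeroone}]
Partition the space of trees into countably many Borel sets of diameter less than $\varepsilon$. Sample two independent continuum random trees and note the two sets in which they lie. Then sample $(\cT,\cT')$ from the coupling of Theorem \ref{main} for the laws conditioned on these sets. Together with Lemma \ref{traces}, this proves Corollary \ref{shapes}.

If $\Phi(\cT)$ is not almost surely constant, then $0<\bP(\Phi(\cT)\le a)<1$ for some $a$. Applying Theorem \ref{main} to the laws conditioned on this event and on its complement produces trees with $T\approx T'$ and $\Phi(T)\ne\Phi(T')$, a contradiction. The last assertion of Corollary \ref{zeroone} follows from Lemma \ref{traces}.
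\end{proof}

It remains to show that the asymptotics are random.

\begin{proof}[Proof of Proposition \ref{random}]
Fix a tree $T_0$ of unit mass. By Corollary \ref{zeroone}, the event that $H_\cT(t)-H_{T_0}(t)\to0$ has probability zero or one, and by Fubini's theorem it suffices to exclude the second case. Suppose that it occurs. Taking Laplace transforms, we find that $\bN$-almost every $\tau$ satisfies
\[L_\tau(-s)=L_{T_0(\sigma)}(-s)+o(1/s)\qquad\mbox{as }s\to\infty,\]
where $T_0(\sigma)$ is $T_0$ rescaled to the mass of $\tau$. By Theorem \ref{known} with one mark, and (\ref{density}), this holds almost surely for an $(r,0)$-block for almost every $r$, and hence by scaling for every $r$.

Let $A$ and $B$ be independent $(1,0)$-blocks, glued at their ends $0$ to form a $(2,0)$-block, and let $g$ be as in Lemma \ref{glue}. Integrating the first identity of that lemma over $[-2s,-s]$ shows that, almost surely,
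\begin{equation}\label{ratio}
\ln\frac{g(-s)}{g(-2s)}=\psi_s(\sigma_A,\sigma_B)+o(1),
\end{equation}
where the $\psi_s$ are deterministic functions of the two masses.

For a block, let $m(x)$ be the mass grafted on $[0,x]$, and $v(y)$ the mass of the ball of radius $y$ about $0$. For $u>0$, the reciprocal of $G(0,0;-u)$ is the minimum of $\cE(f,f)+u\|f\|_2^2$ subject to $f(0)=1$. Consequently,
\[\frac1{x^{-1}+um(x)}\le G(0,0;-u)\le y+\frac1{uv(y)}.\]
The lower bound comes from the function that decreases linearly to zero along $[0,x]$ and is constant on grafted trees. The upper bound follows by the Cauchy--Schwarz inequality from $1\le v(y)^{-1/2}\|f\|_2+(y\cE(f,f))^{1/2}$.

Fix a small $\varepsilon>0$, and rescale $A$ and $B$ by $s^{1/3}$. If both rescaled blocks have $v(\varepsilon)\ge1$ and $m(1/\varepsilon)\le1+\varepsilon$, then $g(-s)/g(-2s)>7/4$. If both have $m(1)\le\varepsilon$ and $v(1+\varepsilon)\ge1/\varepsilon$, then this ratio is less than $5/4$. For large $s$, these two events have positive probabilities that do not depend on $s$. They are determined by the dressings of $[0,s^{-1/3}/\varepsilon]$ in $A$ and $B$.

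The masses of those dressings tend to zero, and the remaining masses are independent of them, with stable densities that converge in $L^1$. So the conditional law of $(\sigma_A,\sigma_B)$ given either event converges in total variation to its unconditional law. By (\ref{ratio}), the probabilities that $\psi_s>\ln(3/2)$ and that $\psi_s<\ln(3/2)$ must then both tend to one, which is impossible.
\end{proof}

\end{document}
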